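\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Alg}[Lem]{Algorithm}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\SYT}{SYT}

\title{Two-row Schur coefficients of LLT and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive combinatorial rule for the coefficient of $s_\lambda$ in an arbitrary LLT polynomial, when $\lambda$ has at most two rows or at most two columns. The rule comes from an algorithm that applies local relations and never subtracts or divides. For unicellular LLT polynomials it yields a statistic on standard Young tableaux. For Macdonald polynomials it yields a formula for the $q,t$-Kostka polynomials $\widetilde K_{\lambda\mu}(q,t)$, for these $\lambda$ and every $\mu$.
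\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A product of complete symmetric polynomials in two variables can be expanded in the Schur basis with the single identity
\begin{equation}\label{eq:cg}
h_mh_{m'}=h_{m+m'}+x_1x_2\,h_{m-1}h_{m'-1}.
\end{equation}
Applying it repeatedly, one arrives at terms $(x_1x_2)^jh_{n-2j}=s_{(n-j,j)}(x_1,x_2)$, and no sign ever appears. We will carry out the same procedure for the $q$-analogues of products of skew Schur functions introduced by Lascoux, Leclerc and Thibon \cite{LLT}.

We use the definition in \cite{HHLRU}. Skew shapes are drawn in English notation, and the content $c(u)$ of a cell is its column index minus its row index. Let $\nu=(\nu^1,\dots,\nu^k)$ be a tuple of skew shapes. A cell $u\in\nu^i$ \emph{attacks} a cell $v\in\nu^j$ if
\[
i<j\text{ and }c(v)=c(u),\qquad\text{or}\qquad i>j\text{ and }c(v)=c(u)+1.
\]
A \emph{filling} $T$ of $\nu$ consists of a semistandard tableau on each $\nu^i$. An \emph{inversion} of $T$ is a pair $(u,v)$ such that $u$ attacks $v$ and $T(u)>T(v)$. The \emph{LLT polynomial} of $\nu$ is the symmetric function
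\[
G_\nu(x;q):=\sum_T q^{\inv(T)}x^T .
\]

When every $\nu^i$ is a single cell, the attacking pairs are the edges of an indifference graph. These \emph{unicellular} LLT polynomials are therefore indexed by Hessenberg functions, the non-decreasing maps $h\colon[n]\to[n]$ with $h(i)\ge i$. Explicitly,
\[
\LLT(h)=\sum_{\kappa\colon[n]\to\mathbb Z_{>0}}q^{|\{(i,j);\ i<j\le h(i),\ \kappa(i)>\kappa(j)\}|}\,x_{\kappa(1)}\cdots x_{\kappa(n)}.
\]

Abreu and Nigro \cite{AN} showed that both $\LLT(h)$ and the chromatic quasisymmetric function can be computed from the modular law. Their algorithm subtracts and divides, so in general it does not exhibit positivity. On the chromatic side, $e$-positivity has since been proved, at $q=1$ by Hikita \cite{Hikita} and in general in \cite{OpenAI}, while the log-concavity conjectured in \cite{AN} has been disproved \cite{Kafidov}. On the LLT side, Schur positivity is known from Kazhdan--Lusztig theory \cite{LT,GH}, and the long-standing problem is to say what the coefficients count.

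We solve this problem for partitions with two rows or two columns, with no restriction on $\nu$. Call a filling \emph{binary} if its entries are $1$ and $2$. Algorithm \ref{alg} slides the rows of a binary filling past one another, and in doing so cancels $2$'s against $1$'s. The filling is \emph{dominant} if all of its $2$'s are cancelled (Definition \ref{def:dominant}).

\begin{Thm}\label{thm:main}
Let $\nu$ be a tuple of skew shapes and let $\lambda$ be a partition with at most two rows. Then
\[
\langle G_\nu,s_\lambda\rangle=\sum_T q^{\inv(T)},
\]
where $T$ runs through the dominant fillings of $\nu$ with $\lambda_1$ entries $1$ and $\lambda_2$ entries $2$.
\end{Thm}

The rule for two columns follows by transposition (Corollary \ref{cor:columns}). In the unicellular case the answer can be put in terms of standard tableaux.

\begin{Thm}\label{thm:syt}
Let $h\colon[n]\to[n]$ be a Hessenberg function and let $\lambda\vdash n$ have at most two rows. With the statistic $\st$ of Definition \ref{def:st},
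\[
\langle \LLT(h),s_\lambda\rangle=\sum_{Q\in\SYT(\lambda)}q^{\st(Q)}.
\]
\end{Thm}

The modified Macdonald polynomials $\widetilde H_\mu=\sum_\lambda\widetilde K_{\lambda\mu}(q,t)s_\lambda$ are Schur positive by a theorem of Haiman \cite{Haiman}. Finding a combinatorial formula for $\widetilde K_{\lambda\mu}$ is a problem that goes back to Macdonald \cite{Macdonald}. Combining Theorem \ref{thm:main} with the formula of Haglund, Haiman and Loehr \cite{HHL}, we obtain the following.

\begin{Thm}\label{thm:kostka}
Let $\mu\vdash n$ be arbitrary and let $\lambda\vdash n$ have at most two rows. Then
\[
\widetilde K_{\lambda\mu}(q,t)=\sum_\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}
\qquad\text{and}\qquad
\widetilde K_{\lambda'\mu}(q,t)=\sum_\sigma q^{n(\mu')-\inv(\sigma)}t^{n(\mu)-\maj(\sigma)},
\]
where $\sigma$ runs through the dominant fillings of the diagram of $\mu$ of weight $\lambda$, and $n(\mu)=\sum_i(i-1)\mu_i$.
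\end{Thm}

The same relations give a positive expansion in Hall--Littlewood polynomials (Theorem \ref{thm:HL}). We do not obtain a rule for general $\lambda$. The last section explains where the method stops.

The earlier rules that we know either treat hook shapes $\lambda$, as in \cite{Macdonald,HNY}, or restrict the tuple. Tuples of two shapes are treated in \cite{CL,vL}, tuples of three shapes in \cite{Blasiak}, and tuples of small diameter in \cite{Roberts}. There are also rules for cells on two diagonals \cite{Lee}, for melting lollipop graphs \cite{HNY}, and for triangle-free tuples of rows \cite{Tom1}. Accordingly, formulas for $\widetilde K_{\lambda\mu}$ are available when $\mu$ has two or three columns \cite{Fishel,HHL,Blasiak}. We are not aware of an earlier rule for two-row $\lambda$ that holds for every $\nu$, for every $h$, or for every $\mu$.

Several ingredients are not ours. The removal of columns of height two from a binary filling is taken from the proof of symmetry in \cite[Section 10]{HHL}. Rotating a tuple, commuting two rows, and comparing two rows with their union and intersection are the basic operations of Tom \cite{Tom1,Tom2}. Our main relation \eqref{eq:relation} is a graded counterpart of the composition series found by Chari and Pressley \cite{CP} for a tensor product of two evaluation modules of quantum affine $\mathfrak{sl}_2$. What we add is that in two variables these operations, realized by bijections, reduce every tuple to single rows.

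\section{The algorithm}

In this section every shape is a row and every filling is binary. All intervals are intervals of integers, and we write $g(\nu):=G_\nu(x_1,x_2;q)$.

For $a\le b$, let $[a,b)$ be the row whose cells have contents $a,a+1,\dots,b-1$. We call $a$ and $b$ its left and right ends. A filling of this row is determined by its \emph{cut} $y\in[a,b]$: the cells of content less than $y$ contain $1$ and the others contain $2$. We denote the filled row by $(a,y,b)$. Empty rows are allowed, and they have no effect on $g$.

\begin{Lem}[Rotation]\label{lem:rotation}
Moving the first row of a filling to the last position, and lowering its contents by $1$, does not change the number of inversions.
\end{Lem}
\begin{proof}
For pairs of cells involving this row, the operation interchanges the two alternatives in the definition of attack.
\end{proof}

Now fix two rows that are consecutive in the tuple, $(a,y,b)$ followed by $(c,z,d)$. Put
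\[
L:=\min(a,c),\qquad l:=\max(a,c),\qquad r:=\min(b,d),\qquad M:=\max(b,d).
\]
We say that the rows are \emph{separated} if $l>r$. In this case the contents in one row differ by at least $2$ from those in the other, so interchanging the rows does not affect any inversion.

If $l\le r$, we call $[l,r]$ the \emph{window} of the pair. The rows are then \emph{nested} if one of $[a,b]$ and $[c,d]$ contains the other, and \emph{linked} otherwise. Since one row has left end $l$, at most one cut is less than $l$. Likewise, at most one cut is greater than $r$.

\begin{Lem}\label{lem:internal}
Suppose that $l\le r$, and let $I$ be the number of inversions between the two rows.
\begin{enumerate}
\item If both cuts lie in the window, then $I=y-z-1$ when $y>z$, and $I=z-y$ otherwise.
\item If exactly one cut lies in the window, call it $w$. Then $I=r-w$ when the other cut is greater than $r$, and $I=w-l$ when it is less than $l$.
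\item If no cut lies in the window, then $I=r-l$ when $y<z$, and $I=r-l+1$ when $y>z$.
\end{enumerate}
\end{Lem}
\begin{proof}
The inversions with their $2$ in the first row correspond to the contents $i$ such that $l\le i<r$ and $y\le i<z$.

An inversion with its $2$ in the second row has its $2$ at some content $j-1$ and its $1$ at content $j$. The conditions are $z\le j-1<d$ and $a\le j<y$. As $c\le z$ and $y\le b$, these are equivalent to $z<j<y$ and $l\le j\le r$. Hence
\[
I=|\{i\in[l,r-1];\ y\le i<z\}|+|\{j\in[l,r];\ z<j<y\}|,
\]
and the three cases can be read off.
\end{proof}

We define two operations on a pair of rows with $l\le r$. If the window contains a cut, the \emph{exchange} replaces the pair by
\[
(l,y',r),\ (L,z',M).
\]
Here $(y',z')=(y,z)$ if both cuts lie in the window. Otherwise $y'$ is the cut in the window and $z'$ is the other one.

If the window contains no cut, the \emph{cancellation} replaces the pair by
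\[
(L,\min(y,z),l-1),\ (r+1,\max(y,z),M).
\]
Given the tuple $\nu$, we write $\nu_{\mathrm{ex}}$ and $\nu_{\mathrm{can}}$ for the tuples of unfilled rows that these operations produce.

\begin{Prop}\label{prop:exchange}
Exchange is a bijection from the fillings of $\nu$ with a cut in the window onto the fillings of $\nu_{\mathrm{ex}}$. It preserves $x^T$ and $\inv(T)$.
\end{Prop}
\begin{proof}
Each point of $[L,M]\setminus[l,r]$ lies in exactly one of $[a,b]$ and $[c,d]$. So a filling of the pair with a cut in the window is given by one of the following:
\begin{itemize}
\item an ordered pair of points of $[l,r]$;
\item a point of $[l,r]$ and a point of $[L,M]\setminus[l,r]$.
\end{itemize}
The same data describe all fillings of the pair $[l,r),[L,M)$, and exchange is the identity on these data. Hence it is a bijection. The two pairs have the same window, so cases (1) and (2) of Lemma \ref{lem:internal} show that $I$ is preserved.

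In the two rows together, the number of $1$'s of content $i$ is the number of left ends $\le i$ minus the number of cuts $\le i$. The number of $2$'s of content $i$ is the number of cuts $\le i$ minus the number of right ends $\le i$. Exchange preserves the multisets of left ends, of cuts and of right ends, so it preserves these numbers, and in particular $x^T$. Every other row comes before both rows of the pair or after both. Its inversions with the pair depend only on these numbers, so their number is preserved too.
\end{proof}

For a linked pair, let $e_-$ be the number of cells with content in $[l,r]$ in the rows that precede the pair. Let $e_+$ be the number of cells with content in $[l-1,r-1]$ in the rows that follow it. Define
\begin{equation}\label{eq:e}
e:=e_-+e_++\begin{cases}r-l&\text{if }a<c,\\ r-l+1&\text{if }a>c.\end{cases}
\end{equation}
This number does not depend on the filling.

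\begin{Prop}\label{prop:cancel}
If the rows are nested, the window always contains a cut. If they are linked, cancellation is a bijection from the fillings of $\nu$ with no cut in the window onto the fillings of $\nu_{\mathrm{can}}$. It divides $x^T$ by $(x_1x_2)^{r-l+1}$ and lowers $\inv(T)$ by $e$.
\end{Prop}
\begin{proof}
In the nested case the cut of the shorter row lies in the window. In the linked case the rows are $[L,r)$ and $[l,M)$, in some order, with $L<l$ and $r<M$. The window contains no cut exactly when their cuts lie in $[L,l-1]$ and $[r+1,M]$, respectively. These are the possible cuts of $[L,l-1)$ and $[r+1,M)$, which gives the bijection.

For each $j\in[l,r]$, cancellation deletes a $2$ of content $j-1$ and a $1$ of content $j$. It changes nothing else. The two new rows are separated, so all inversions within the pair are lost. By Lemma \ref{lem:internal}(3), their number is the last term of \eqref{eq:e}.

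Let $w$ be a cell outside the pair, and fix $j$. The deleted $2$ attacks $w$ if and only if $w$ has content $j$ and precedes the pair, or has content $j-1$ and follows it. This is also the condition for $w$ to attack the deleted $1$. Such a cell forms an inversion with exactly one of the two deleted cells, whichever entry it has. Summing over $j$, we lose $e_-+e_+$ further inversions.
\end{proof}

It follows that $g$ is unchanged when two consecutive rows that are separated or nested are interchanged. For linked rows we have
\begin{equation}\label{eq:relation}
g(\nu)=g(\nu_{\mathrm{ex}})+q^{e}(x_1x_2)^{r-l+1}g(\nu_{\mathrm{can}}).
\end{equation}
When $l=r$ and $q=1$, this is \eqref{eq:cg}. A tuple need not contain any linked rows, but rotation lets us move the rows relative to each other until it does.

\begin{Alg}\label{alg}
Start with a filling of a tuple of rows.
\begin{enumerate}
\item Discard the empty rows. If at most one row remains, stop and return it (or the empty row).
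\item If the left end of the first row is greater than the right end of every other row, translate the first row so that its right end is one less than the smallest left end of the others.
\item If the first two rows are separated, interchange them. Otherwise exchange them if their window contains a cut, and cancel them if it does not.
\item Rotate as in Lemma \ref{lem:rotation}, and go back to step (1).
\end{enumerate}
\end{Alg}

When step (2) applies, the first row is separated from all the others both before and after it is translated. So $x^T$ and $\inv(T)$ change only in cancellations.

\begin{Exa}\label{exa:K4}
We write a filled row as a word, with its left end as a subscript. Four cells of content $0$ give $\LLT(h)$ for $h=(4,4,4,4)$. For the filling $2112$, the successive tuples at the start of step (3) are
\begin{gather*}
(2_0,1_0,1_0,2_0),\quad(1_0,1_0,2_0,2_{-1}),\quad(1_0,2_0,2_{-1},1_{-1}),\quad(2_0,2_{-1},1_{-1},1_{-1}),\\
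(22_{-1},1_{-1},1_{-1}),\quad(12_{-1},1_{-1},2_{-2}),\quad(12_{-1},2_{-2},1_{-2}),\quad(2_{-4},1_{-2}),\quad(2_{-4},1_{-3}).
\end{gather*}
The output is the empty row. The same happens for $2211$, while $2121$ and $1221$ both return the row $12$.
\end{Exa}

\begin{Thm}\label{thm:terminates}
Algorithm \ref{alg} stops on every input.
\end{Thm}
\begin{proof}
Suppose that it runs forever. A cancellation lowers the number of cells, so from some point on there are none. In a round without cancellation, the new first row is either the old one or the row $[L,M)$, so its length does not decrease. We may therefore assume that this length is constant as well.

Then in every round the second row is separated from the first or contained in it. On unfilled rows, steps (3) and (4) leave the first row as it is and send the second row to the last position, with its contents lowered by $1$. Thus all the other rows move to the left, and eventually step (2) applies.

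Let $b$ be the right end of the first row after that translation. All the other left ends are now greater than $b$, and each of them drops by exactly $1$ between two successive comparisons of its row with the first row. So, before any further translation, we reach a round in which the second row has left end $b$. This row is not empty, hence it is neither separated from the first row nor contained in it. This is a contradiction.
\end{proof}

The \emph{history} of a filling is the sequence of operations (interchange, exchange or cancellation) performed in step (3).

\begin{Thm}\label{thm:classes}
Let $\nu$ be a tuple of rows with $n$ cells, and let $C$ be the set of all fillings having the same history as a given one. Then $\inv$ is constant on $C$, and
\[
\sum_{T\in C}x^T=s_{(n-j,j)}(x_1,x_2)
\]
for some $j\le n/2$. Exactly one element of $C$ returns a row without $2$'s, and its weight is $(n-j,j)$.
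\end{Thm}
\begin{proof}
The tuple $\nu$ and the history determine every unfilled tuple that occurs in the run. In particular they determine the number $2j$ of deleted cells and the numbers $e$ attached to the cancellations.

Discarding, translating, interchanging and rotating are bijections on fillings. Using Propositions \ref{prop:exchange} and \ref{prop:cancel}, and going backwards from the end of the run, we see that the algorithm maps $C$ bijectively onto the set of all fillings of one row of length $n-2j$.

A single row has no inversions. So for every $T\in C$, $\inv(T)$ is the sum of the numbers $e$, and $x^T$ is $(x_1x_2)^j$ times the monomial of the output. The result follows because $(x_1x_2)^jh_{n-2j}(x_1,x_2)=s_{(n-j,j)}(x_1,x_2)$.
\end{proof}

\section{LLT polynomials}

We now let $\nu$ be a tuple of arbitrary skew shapes. If some column has three or more cells, there are no binary fillings and both sides of Theorem \ref{thm:main} vanish. We assume that this is not the case.

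A column with two cells will be called a \emph{domino}. In a binary filling, a domino has a $1$ at some content $j$ and a $2$ at content $j-1$. Delete all the dominoes, and replace each $\nu^i$ by the list of what is left of its rows, from bottom to top. We denote the resulting tuple by $\bar\nu$, and the restriction of a filling $T$ by $\bar T$.

\begin{Lem}\label{lem:domino}
The tuple $\bar\nu$ is a tuple of rows, and $T\mapsto\bar T$ is a bijection between the binary fillings of $\nu$ and of $\bar\nu$. The difference $\inv(T)-\inv(\bar T)$ is non-negative and independent of $T$.
\end{Lem}
\begin{proof}
In a row of $\nu^i$, the cells with a cell below them form an initial segment and must contain $1$. Those with a cell above them form a final segment and must contain $2$. The remaining cells form a segment, and any weakly increasing filling of it is allowed. This gives the bijection.

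Take two remaining cells in different rows of $\nu^i$. The lower one lies strictly to the left of the other, so their contents differ by at least $2$. Hence splitting $\nu^i$ into rows creates no attacking pair, and $\inv(T)-\inv(\bar T)$ counts the inversions of $T$ that involve a deleted cell.

As in the proof of Proposition \ref{prop:cancel}, a cell is attacked by the $2$ of a domino if and only if it attacks the $1$ of that domino. So the number of inversions involving a given domino is independent of $T$. Summing over the dominoes counts twice the inversions between two deleted cells, and these are independent of $T$ as well.
\end{proof}

\begin{Def}\label{def:dominant}
A binary filling $T$ of $\nu$ is \emph{dominant} if Algorithm \ref{alg}, applied to $\bar T$, returns a row without $2$'s.
\end{Def}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each domino contributes $x_1x_2$ to $x^T$, and $x_1x_2\,s_{(\alpha,\beta)}=s_{(\alpha+1,\beta+1)}$ in two variables. By Lemma \ref{lem:domino} and Theorem \ref{thm:classes},
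\[
G_\nu(x_1,x_2;q)=\sum_{T\text{ dominant}}q^{\inv(T)}s_{\operatorname{wt}(T)}(x_1,x_2).
\]
The polynomials $s_\lambda(x_1,x_2)$ vanish when $\lambda$ has more than two rows, and the others are linearly independent.
\end{proof}

In Example \ref{exa:K4} the dominant fillings of weight $(2,2)$ are $2112$ and $2211$, so the coefficient of $s_{(2,2)}$ is $q^2+q^4$. The Yamanouchi words $2121$ and $2211$ would give the wrong answer $q^3+q^4$.

Let $\nu^*$ be obtained from $\nu$ by transposing every shape and reversing the order of the shapes. Let $m(\nu)$ be the number of attacking pairs in $\nu$.

\begin{Cor}\label{cor:columns}
For any tuple $\nu$ and any $\lambda$ with at most two rows,
\[
\langle G_\nu,s_{\lambda'}\rangle=\sum_Tq^{m(\nu)-\inv(T)},
\]
where $T$ runs through the dominant fillings of $\nu^*$ of weight $\lambda$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{thm:main} to $\nu^*$ and use the identity $\omega G_\nu(x;q)=q^{m(\nu)}G_{\nu^*}(x;q^{-1})$ from \cite[Section 10]{HHL}.
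\end{proof}

The algorithm can also be driven by a tableau instead of a filling. Recall that the Bender--Knuth involution $t_i$ acts on the semistandard tableaux of a given shape and interchanges the number of entries $i$ with the number of entries $i+1$.

\begin{Def}\label{def:st}
Let $\nu$ be a tuple of rows of lengths $m_1,\dots,m_k$. Let $Q$ be a semistandard tableau of partition shape with at most two rows, having $m_i$ entries equal to $i$. Run Algorithm \ref{alg} on the unfilled rows, with the following changes.
\begin{enumerate}[(a)]
\item In step (1), when a row is discarded, renumber the letters of $Q$ to match the remaining rows.
\item In step (3), if the rows are not separated, cancel when the second row of $Q$ has more than $r-l$ entries $2$, and exchange otherwise. In a cancellation, delete the first $r-l+1$ columns of $Q$.
\item At the end of step (3), refill the cells of $Q$ containing $1$ or $2$ in the unique semistandard way that matches the new lengths of the first two rows.
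\item In step (4), apply $t_1,t_2,\dots,t_{k-1}$ to $Q$ in this order, where $k$ is the current number of rows in the tuple.
\end{enumerate}
We define $\st(Q)$ to be the sum of the numbers \eqref{eq:e} over all cancellations.
\end{Def}

\begin{Prop}\label{prop:st}
The statistic is well defined, and $g(\nu)=\sum_Qq^{\st(Q)}s_{\operatorname{sh}(Q)}(x_1,x_2)$.
\end{Prop}
\begin{proof}
The entries $1$ and $2$ of $Q$ occupy a shape $(m_1+m_2-j,j)$, where $j$ is the number of $2$'s in the second row. This shape has a filling with $m_1$ ones and $m_2$ twos if and only if $j\le\min(m_1,m_2)$, and the filling is then unique. So for separated rows, rule (c) is a bijection onto the tableaux for the interchanged tuple.

Suppose that the rows are not separated. The shorter of the two new rows of $\nu_{\mathrm{ex}}$ has length $r-l$. Hence the tableaux with $j\le r-l$ correspond bijectively to the tableaux for $\nu_{\mathrm{ex}}$. For nested rows there are no others.

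For linked rows, cancellation shortens both rows by $r-l+1$. If $j>r-l$, each of the first $r-l+1$ columns of $Q$ consists of a $1$ above a $2$. Deleting them and applying (c) is a bijection onto the tableaux for $\nu_{\mathrm{can}}$, and it divides $s_{\operatorname{sh}(Q)}$ by $(x_1x_2)^{r-l+1}$.

Rule (d) is a shape-preserving bijection that rotates the multiplicities. The proof of Theorem \ref{thm:terminates} uses only the unfilled rows, so there are finitely many possible runs, all of them finite. Along them, the sum over $Q$ satisfies the same recurrences as $g$, including \eqref{eq:relation}. The two agree on a single row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:syt}]
Choose a unit interval model of $h$, that is, real numbers $p_1<\dots<p_n$ with distinct fractional parts such that, for $i<j$, we have $p_j-p_i<1$ exactly when $j\le h(i)$. Give the $i$-th cell the content $\lfloor p_i\rfloor$, and list the cells by increasing fractional part. Then $i$ attacks $j$ if and only if $0<p_j-p_i<1$, so the LLT polynomial of this tuple is $\LLT(h)$. Now apply Proposition \ref{prop:st} with all $m_i=1$.
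\end{proof}

\begin{Rem}
Since $\LLT$ satisfies the modular law, so does $h\mapsto\sum_{Q\in\SYT(\lambda)}q^{\st(Q)}$. This gives combinatorially defined solutions of the law, of the kind asked for in \cite{AN}.
\end{Rem}

\section{Macdonald and Hall--Littlewood polynomials}

We first recall the formula of \cite{HHL}. Draw the diagram of $\mu$ in French notation, with its rows numbered $1,2,\dots$ from the bottom. A filling $\sigma$ of the diagram is an arbitrary assignment of positive integers to its cells.

A \emph{descent} of $\sigma$ is a cell whose entry is greater than the entry directly below it. Let $\operatorname{Inv}(\sigma)$ be the set of pairs $(u,v)$ with $\sigma(u)>\sigma(v)$ such that $v$ lies to the right of $u$ in the same row, or strictly to the left of $u$ in the next row down. The arm and the leg of a cell are the numbers of cells to its right and above it. Put
\[
\inv(\sigma):=|\operatorname{Inv}(\sigma)|-\sum_{u\text{ descent}}\operatorname{arm}(u),
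\qquad
\maj(\sigma):=\sum_{u\text{ descent}}(\operatorname{leg}(u)+1).
\]
The main theorem of \cite{HHL} states that
\begin{equation}\label{eq:HHL}
\widetilde H_\mu(x;q,t)=\sum_\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}x^\sigma .
\end{equation}

Given a binary filling $\sigma$, delete every $2$ that sits directly on a $1$, together with that $1$. The columns break into pieces that are weakly increasing when read downwards. Regard each piece as a filled row, giving content $-i$ to a cell from row $i$ of the diagram. List the pieces column by column from left to right, and from top to bottom within a column. We say that $\sigma$ is \emph{dominant} if Algorithm \ref{alg}, applied to this tuple, returns a row without $2$'s.

\begin{proof}[Proof of Theorem \ref{thm:kostka}]
Fix a set $D$ of cells outside the bottom row. Following \cite[Section 3]{HHL}, turn each column of $\mu$ into a ribbon in which the cell from row $i$ has content $-i$. The cell from row $i+1$ is placed below the cell from row $i$ if it belongs to $D$, and to its left otherwise. Let $\nu(D)$ be the tuple of these ribbons.

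The fillings $\sigma$ with descent set $D$ are exactly the fillings of $\nu(D)$, and $\operatorname{Inv}(\sigma)$ is the set of inversions of the latter. The two notions of dominance agree. The sums of arms and legs depend only on $D$. So the first formula follows from \eqref{eq:HHL} by applying Theorem \ref{thm:main} to each $\nu(D)$.

The second formula follows from the first and the symmetry
\[
\widetilde K_{\lambda'\mu}(q,t)=q^{n(\mu')}t^{n(\mu)}\widetilde K_{\lambda\mu}(q^{-1},t^{-1}),
\]
see \cite[VI.8]{Macdonald}.
\end{proof}

\begin{Exa}
For $\lambda=\mu=(2,2)$ the dominant fillings are
$\begin{smallmatrix}2&1\\2&1\end{smallmatrix}$ and
$\begin{smallmatrix}2&2\\1&1\end{smallmatrix}$.
The first runs through $(22_{-2},11_{-2})$ and $(11_{-2},22_{-3})$ and is then cancelled completely. The second is deleted before the algorithm starts. They give $\widetilde K_{\lambda\mu}=q^2+t^2$.
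\end{Exa}

\begin{Rem}
The argument applies to any explicit positive sum of LLT polynomials. For instance, the shuffle theorem \cite{HHLRU,CM} writes $\nabla e_n$ as a sum over Dyck paths of $t^{\operatorname{area}}$ times an LLT polynomial. So we also get a rule for the two-row and two-column Schur coefficients of $\nabla e_n$.
\end{Rem}

If we push the rows together instead of letting them pass one another, we end at the modified Hall--Littlewood polynomials $\widetilde H_\mu(x;0,q)$, and we retain control of the row lengths. The resulting statement is in the spirit of the $k$-Schur positivity studied in \cite{Lee}.

\begin{Thm}\label{thm:HL}
Suppose that the contents of $\nu$ lie in an interval of $w$ integers. Then $G_\nu(x_1,x_2;q)$ is an $\mathbb N[q]$-linear combination of the polynomials $(x_1x_2)^j\widetilde H_\mu(x_1,x_2;0,q)$ with $\mu_1\le w$.
\end{Thm}
\begin{proof}
By Lemma \ref{lem:domino} and a translation, we may assume that $\nu$ consists of non-empty rows $[a_i,b_i)$ with $-w\le a_i<b_i\le0$. Let $m_i=b_i-a_i$ and $n=\sum m_i$. We use lexicographic induction on the triple of non-negative integers
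\[
\Bigl(n,\ n^2-\sum m_i^2,\ -\sum b_i\Bigr).
\]

If every $b_i$ is $0$, the rows are pairwise nested. We may then reorder them so that their lengths form a partition $\mu$, and $\mu_1\le w$. This is the tuple $\nu(\emptyset)$ attached to the diagram of $\mu'$. By \eqref{eq:HHL} its LLT polynomial is $\widetilde H_{\mu'}(x;q,0)$, which equals $\widetilde H_\mu(x;0,q)$ by the symmetry $\widetilde H_{\mu'}(x;q,t)=\widetilde H_\mu(x;t,q)$.

Otherwise choose a row with $b_i<0$, and move it towards the last position by interchanging it with separated or nested rows. If it meets a linked row, apply \eqref{eq:relation}. Cancellation lowers $n$, while exchange preserves $n$ and increases $\sum m_i^2$. If instead it reaches the last position, apply the inverse of a rotation, which raises $b_i$ by $1$ and preserves all lengths. In each case the contents stay in $[-w,-1]$ and the triple decreases.
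\end{proof}

\section{Three or more rows}

The rule can be applied to several pairs of letters at once.

\begin{Prop}
Let $\alpha^1,\dots,\alpha^p$ be partitions with at most two rows. Then
\[
\langle G_\nu,s_{\alpha^1}\cdots s_{\alpha^p}\rangle=\sum_Tq^{\inv(T)},
\]
where $T$ runs through the fillings of $\nu$ with entries in $[2p]$ such that, for each $i$, the entries $2i-1$ and $2i$, renamed $1$ and $2$, form a dominant filling of weight $\alpha^i$.
\end{Prop}
\begin{proof}
The left-hand side is the coefficient of $\prod_is_{\alpha^i}(x_{2i-1},x_{2i})$ in $G_\nu(x_1,\dots,x_{2p};q)$. Fix the tuple of skew shapes occupied by each pair of letters. This determines the inversions between letters of different pairs, and the $p$ tuples are filled independently. Apply Theorem \ref{thm:main} to each of them.
\end{proof}

Since $G_\nu$ is Schur positive, taking $\alpha^i=(\lambda_{2i-1},\lambda_{2i})$ gives a coefficientwise upper bound for $\langle G_\nu,s_\lambda\rangle$, for every $\lambda$. It does not give the coefficient itself.

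The step that is special to two variables is Proposition \ref{prop:cancel}. The fillings that cannot be exchanged are those in which the two linked rows form a semistandard tableau of a two-row skew shape. With two letters, the columns of height two in this shape are forced, and the shape falls apart into rows. With three letters it does not. For example, $s_{(2,1)}(x_1,x_2)=x_1x_2\,h_1$, whereas $s_{(2,1)}(x_1,x_2,x_3)=(x_1+x_2)(x_1+x_3)(x_2+x_3)$ has no proper symmetric factor. A rule of the present kind for all $\lambda$ would need a larger class of objects that is closed under sliding, and we do not know of one.

\end{document}
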